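\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\ra}{\rightarrow}
\newcommand{\rap}{\stackrel{+}{\rightarrow}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
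\DeclareMathOperator*{\colim}{colim}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\title{Constructible $1$-motives via the Stein factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pepin Lehalleur's theorem that the motivic t-structure on relative $1$-motives restricts to constructible objects, where it makes pullbacks and realisations t-exact. Semi-stable reduction is replaced by the fact that a unit on a connected proper variety is constant. No hypothesis on resolution of singularities is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be an excellent noetherian scheme of finite dimension. In \cite{PL1}, Pepin Lehalleur defined a motivic t-structure on the category $\DA^1(S)$ of cohomological $1$-motives over $S$ with rational coefficients. In \cite{PL2}, assuming that $S$ allows resolution of singularities by alterations, he proved that it restricts to compact objects, that the compact objects of its heart are Deligne $1$-motives along a stratification, and that pullbacks and realisations are t-exact. This note gives a simpler proof of these results (Theorem~\ref{main}). A standard limit argument also removes the assumption on alterations.

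As in \cite{PL2}, the difficulty is to show that $i^*j_*$ sends a Deligne $1$-motive to a non-positive object, where $j$ is a small open immersion and $i$ is its complement. For the Jacobian of a curve, \cite{PL2} uses the moduli stack of stable pointed curves and de Jong's results on families of curves to build a regular semi-stable model, with a section, over a regular base. The computation then goes through the motivic Picard functor $\omega^1$.

We work instead with an arbitrary regular alteration $X$ of a projective model of the curve, and with its Stein factorisation $f:X\ra S'$. The base may be singular, there may be no section, and the fibres may have any dimension. Two observations make this harmless. First, the cone of $\BQ(1)[1]\ra f_*\BQ(1)[1]$ is non-positive for \emph{every} proper morphism $f$ with geometrically connected fibres, because units are constant on the fibres (Lemma~\ref{units}). Second, by computing a single cone in two ways, we need purity only on $X$ and never on the base (Lemma~\ref{degeneration}). The theorem follows by a short noetherian induction. We do not use $\omega^1$, nor the theorems of \cite{PL1} that Deligne $1$-motives lie in the heart, that they embed fully faithfully in it, and that compact objects are bounded. The first and third of these come out as consequences.

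The closest earlier work is \cite{PL2}. We take from it the reduction to $i^*j_*$ and the idea of combining absolute purity with connectedness of fibres. The restriction to compact objects was first proved by Vaish \cite{Vaish}, by gluing t-structures from the points of $S$ in the manner of \cite{BBD} and using the finiteness of $\omega^1$. Our induction spreads out from a generic point, as his does. That the Stein factorisation governs the lowest part of $f_*\BQ$ is familiar from Ayoub and Zucker \cite{AZ}, and descent is applied to motivic cohomology of low weight in \cite{PL1}. Ruimy \cite{Ruimy0,Ruimy1} has obtained versions with integral coefficients, which build on the rational theorem.

\section{Conventions}

Schemes are noetherian, excellent and of finite dimension. Smooth morphisms, and in particular \'etale ones, are separated and of finite type. Geometrically connected schemes are non-empty. A stratification is a finite partition into reduced locally closed subschemes; our statements about stratifications are stable under refinement. We index t-structures homologically, so a right t-exact functor is one that preserves degrees $\geq 0$. Iterated extensions are finite.

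\begin{defi}
A scheme $S$ \emph{has regular alterations} if every integral separated $S$-scheme of finite type receives a proper, surjective, generically finite morphism from a regular integral scheme.
\end{defi}

This follows from the hypothesis made in \cite{PL2}, and it passes to separated $S$-schemes of finite type. It holds for affine schemes of finite type over $\BZ$ by \cite[Theorems 4.1 and 8.2]{dJ}.

\section{Recollections on $1$-motives}

Let $\DA(S)$ be the category of \'etale motives with rational coefficients and $\DA_c(S)$ its subcategory of compact objects. For $B\in\DA(S)$ and $g:Y\ra S$, put $H^n(Y,B)=\Hom(\BQ_Y,g^*B[n])$. The \emph{stalk} of $B$ at a point $s\in S$ is $s^*B$. We abbreviate
\[
\BG:=\BQ(1)[1].
\]

We use the six operations freely \cite{Ayoub_thesis,Ayoub_etale,CD}, including localisation, proper base change, absolute purity, and the fact that $g_!$ preserves compact objects. Pullback along a finite surjective radicial morphism is an equivalence. For a finite field extension $a$, the trace splits the unit $B\ra a_*a^*B$ \cite[Lemme 2.1.165]{Ayoub_thesis}. We also need three standard facts.

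\begin{enumerate}[label={\upshape(\Alph*)}]
\item\label{cont} \emph{Continuity} \cite[\S4.3, Proposition 14.3.1]{CD}. If $S=\lim S_\lambda$ is a cofiltered limit with affine dominant transition maps, then $\DA_c(S)$ is the $2$-colimit of the $\DA_c(S_\lambda)$. So compact objects, morphisms and distinguished triangles spread out from a generic point to a neighbourhood. By localisation and noetherian induction, a compact object with zero stalks is zero.
\item\label{desc} \emph{Descent} \cite[Theorem 14.3.4]{CD}. Let $Y_\bullet\ra Y$ be a proper hypercover and $B\in\DA(Y)$. Suppose that $H^n(Y_p,B)=0$ for all $p$ and all $n<r$. Then $H^n(Y,B)=0$ for $n<r$, and $H^r(Y,B)$ is the equaliser of $H^r(Y_0,B)\rightrightarrows H^r(Y_1,B)$.
\item\label{low} \emph{Low weights} \cite[Appendix B]{PL1}. Let $Y$ be regular. Then $H^n(Y,\BQ(w))=0$ if $w<0$, and also if $w\in\{0,1\}$ and $n<w$. Naturally in $Y$, we have $H^0(Y,\BQ)=\BQ^{\pi_0(Y)}$ and $H^0(Y,\BG)=\CO(Y)^\times\otimes\BQ$.
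\end{enumerate}

For $d\in\{0,1\}$, let $\DA_d(S)$ be the localising subcategory generated by the $g_\sharp\BQ$ with $g$ smooth of relative dimension $\leq d$. Let $\DA^d(S)$ be the one generated by the $g_*\BQ$ with $g$ proper of relative dimension $\leq d$. Then $\DA^d(S)=\DA_d(S)(-d)$ by \cite[\S1]{PL1}. A subscript $c$ denotes compact objects.

Let $\CM_1(S)$ be the idempotent completed $\BQ$-linear category of Deligne $1$-motives $[L\ra G]$, with the lattice $L$ in degree $0$ and the semi-abelian scheme $G$ in degree $-1$. Let $\Sigma^\infty$ be the canonical functor to $\DA(S)$ from the derived category of \'etale sheaves of $\BQ$-vector spaces on $\Sm/S$. It induces a functor $\CM_1(S)\ra\DA_{1,c}(S)$ which commutes with pullbacks \cite[\S2]{PL1}, and which sends $\BZ$ to $\BQ$ and $\BG_m[-1]$ to $\BQ(1)$. In the situation of \ref{cont}, smooth curves and Deligne $1$-motives descend to some $S_\lambda$ \cite[Appendix A]{PL1}. In particular, \ref{cont} also holds for $\DA_{1,c}$.

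\begin{defi}[\cite{PL1}]
The motivic t-structure on $\DA_1(S)$ is the one generated by
\[
\DG_S=\{e_\sharp\Sigma^\infty\BM\mid e:V\ra S\text{ \'etale},\ \BM\in\CM_1(V)\}.
\]
On $\DA^1(S)$ it is defined by twisting by $(-1)$. On $\DA_0(S)=\DA^0(S)$ it is generated by the $e_\sharp\BQ$ with $e$ \'etale.
\end{defi}

We need the following two facts about these t-structures. Numbered references to \cite{PL1} follow the numbering used in \cite{PL2}.

\begin{enumerate}[label={\upshape(\Alph*)},start=4]
\item\label{elem} \emph{Elementary exactness} \cite[Proposition 4.14]{PL1}. On $\DA_0$ and $\DA_1$, all pullbacks are right t-exact, and so is $u_!$ for an immersion $u$. Restriction to an open subscheme is t-exact.
\item\label{perfect} \emph{Perfect fields} \cite{Orgogozo}, \cite[Proposition 4.20, Corollary 3.20]{PL1}. If $k$ is perfect, the t-structure restricts to $\DA_{1,c}(k)$, and $\Sigma^\infty$ gives a t-exact equivalence $D^b(\CM_1(k))\simeq\DA_{1,c}(k)$. If $a:C\ra\Spec k$ is a smooth projective geometrically connected curve with a rational point, then
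\begin{equation}\label{curve}
a_*\BG\simeq\BG\oplus\Sigma^\infty\Jac(C)[-1]\oplus\BQ[-1].
\end{equation}
\end{enumerate}

\begin{lemma}\label{field}
Over any field $k$, the t-structure restricts to a bounded t-structure on $\DA_{1,c}(k)$, whose heart consists of the $\Sigma^\infty\BM$ with $\BM\in\CM_1(k)$. Extension of the base field is t-exact on compact objects.
\end{lemma}

\begin{proof}
Let $k$ have characteristic $p>0$ and perfect closure $k'$. A Deligne $1$-motive $\BM$ over $k'$ is defined over $k^{1/q}$ for some power $q$ of $p$, so its Frobenius twist $\BM^{(q)}$ is defined over $k$. The relative Frobenius $\BM\ra\BM^{(q)}$ is an isomorphism on lattices and an isogeny on semi-abelian parts, so it is invertible in $\CM_1(k')$. Thus $\CM_1(k)\ra\CM_1(k')$ is essentially surjective, and the same holds for finite separable extensions of $k$.

Radicial invariance and \ref{cont} give an equivalence $\DA(k)\simeq\DA(k')$, and we have just seen that it matches $\DG_k$ with $\DG_{k'}$. The first assertion now follows from \ref{perfect}. The second holds because field extensions preserve the hearts.
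\end{proof}

It will be useful to speak of non-positivity for objects which are not $1$-motives.

\begin{defi}
An object $B\in\DA(S)$ is \emph{non-positive} if $\Hom(P[n],B)=0$ for all $P\in\DG_S$ and $n>0$. We write $\CN(S)$ for the class of these objects.
\end{defi}

Thus $\CN(S)$ is the right orthogonal of $\DA_1(S)_{\geq1}$ in $\DA(S)$, and $\CN(S)\cap\DA_1(S)=\DA_1(S)_{\leq0}$. Non-positivity is stable under extensions, direct factors and $[-1]$. By \ref{elem} and adjunction, it is preserved by $g_*$ for every morphism $g$, and by $i^!$ for every closed immersion $i$. In particular, neither $\CN(S)$ nor the t-structure changes when $S$ is replaced by $S_\red$.

\section{Constructible $1$-motives}

The following is the main theorem of \cite{PL2}, without the hypothesis on alterations.

\begin{theo}\label{main}
Let $S$ be a scheme.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{i} The motivic t-structure restricts to a bounded t-structure on $\DA^1_c(S)$.
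\item\label{ii} An object $M\in\DA^1_c(S)$ lies in the heart if and only if there is a stratification $(S_\alpha)$ of $S_\red$ such that $M|_{S_\alpha}\simeq\Sigma^\infty\BM_\alpha(-1)$ with $\BM_\alpha\in\CM_1(S_\alpha)$ for all $\alpha$. The strata can be chosen regular.
\item\label{iii} For every morphism $g:T\ra S$, the functor $g^*:\DA^1_c(S)\ra\DA^1_c(T)$ is t-exact.
\item\label{iv} For $\ell$ invertible on $S$, the realisation $R_\ell:\DA^1_c(S)\ra D^b_c(S,\BQ_\ell)$ is t-exact for the standard t-structure on the target.
\item\label{v} For $S$ of finite type over a field $k$ with an embedding $\sigma:k\ra\BC$, the same holds for the Betti realisation $R_{B,\sigma}:\DA^1_c(S)\ra D^b_c(S_\sigma(\BC),\BQ)$.
\item\label{vi} Statements \ref{i}--\ref{v} hold for $\DA_1$, with $\BM_\alpha$ in place of $\BM_\alpha(-1)$. They hold for $\DA^0$, with locally constant \'etale sheaves of finite-dimensional $\BQ$-vector spaces in place of $\BM_\alpha(-1)$.
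\end{enumerate}
\end{theo}

\begin{proof}
After twisting, the statements for $\DA^1$ and $\DA_1$ are the same. We work with $\DA_1$.

\step{Reduction to stalks:}

We first deduce the theorem from the following statement.

\begin{prop}\label{stalks}
For $M\in\DA_{1,c}(S)$, the object $\tau_{\leq0}M$ is compact and has non-positive stalks.
\end{prop}

Granting this, the t-structure restricts to compact objects. The stalk functors are right t-exact by \ref{elem}, so they are t-exact on $\DA_{1,c}(S)$. They are jointly conservative there by \ref{cont}. Hence
\begin{equation}\label{pointwise}
\text{$M\in\DA_{1,c}(S)$ is in degrees $\geq0$ (resp.\ $\leq0$) if and only if all its stalks are.}
\end{equation}
Together with Lemma~\ref{field}, this gives \ref{iii}.

By Lemma~\ref{field}, spreading out and noetherian induction, any $M\in\DA_{1,c}(S)$ is an iterated extension of shifts of Deligne $1$-motives on each stratum of some stratification. So its stalks are uniformly bounded, and \ref{i} follows from \eqref{pointwise}. If $M$ is in the heart, its stalks are Deligne $1$-motives, and the same induction produces a stratification as in \ref{ii}. The strata can be chosen regular because $S$ is excellent. The converse in \ref{ii} follows from \eqref{pointwise}.

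The realisations commute with pullbacks, twists and proper pushforwards \cite{Ayoub_betti,Ayoub_etale,CD_etale}, and the standard t-structures are detected at geometric (resp.\ complex) points. So for \ref{iv} and \ref{v}, it is enough to show that $\Sigma^\infty\BM$ is realised in degree $0$ when $\BM$ is defined over an algebraically closed field. Every abelian variety is then an isogeny factor of a Jacobian \cite[Theorem 10.1]{Milne}, so the weight filtration reduces us to $\BQ$, $\BQ(1)$ and $\Sigma^\infty\Jac(C)[-1]$. The first two cases are clear. The third follows from \eqref{curve}, whose outer summands account for $H^0(C)$ and $H^2(C)$.

For \ref{vi}, it remains to treat $M\in\DA_{0,c}(S)$. Let $H_n(M)$ and $\tau$ refer to the t-structure of $\DA_{1,c}(S)$. Over a perfect field, lattices form a Serre subcategory of $\CM_1$. Hence the stalks of $H_n(M)$ are motives of lattices, and so are direct factors of objects $e_\sharp\BQ$ with $e$ finite \'etale. By spreading out and localisation, $H_n(M)$ is an iterated extension of objects $u_!E$, with $u$ an immersion and $E$ a direct factor of such an $e_\sharp\BQ$. Thus $H_n(M)\in\DA_0(S)_{\geq0}$ by \ref{elem}. Since $M$ is bounded, $\tau_{\geq1}M\in\DA_0(S)_{\geq1}$. Moreover $\tau_{\leq0}M\in\DA_0(S)\cap\CN(S)\subset\DA_0(S)_{\leq0}$. The two t-structures therefore have the same truncations on $\DA_{0,c}(S)$. This gives \ref{i} and \ref{iii}--\ref{v} for $0$-motives, and \ref{ii} follows as before, by spreading out lattices.

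\step{Reduction to schemes with regular alterations:}

Suppose that Proposition~\ref{stalks} is known for schemes with regular alterations. Then so is \eqref{pointwise}, and pullbacks between such schemes are t-exact on compact objects.

The proposition is Zariski local, by \ref{elem} and localisation. So let $S$ be affine, and write $S=\lim S_\lambda$ using the finitely generated subrings of $\CO(S)$. We have $M\simeq p^*M_\lambda$ for some projection $p:S\ra S_\lambda$ and some $M_\lambda\in\DA_{1,c}(S_\lambda)$. Put $N_\lambda=\tau_{\leq0}M_\lambda$. Its pullbacks $N_\mu$ to the $S_\mu$ with $\mu\geq\lambda$ are compact and non-positive. Any $P\in\DG_S$ descends to $P_\mu\in\DG_{S_\mu}$ for large $\mu$, so for $n>0$ we get
\[
\Hom(P[n],p^*N_\lambda)=\colim_\mu\Hom(P_\mu[n],N_\mu)=0 .
\]
As $p^*$ is right t-exact, it follows that $\tau_{\leq0}M\simeq p^*N_\lambda$. This object is compact, and its stalks are non-positive by Lemma~\ref{field}. From now on, we assume that $S$ has regular alterations.

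\step{Reduction to a degeneration lemma:}

We prove Proposition~\ref{stalks} by noetherian induction. We may assume that $S$ is reduced and non-empty. Fix a generic point $\eta$. Below, $j:U\ra S$ denotes an open neighbourhood of $\eta$, and $i:Z\ra S$ its closed complement.

\begin{lemma}\label{degeneration}
Let $B\in\DA_c(S)$ with $\eta^*B\in\DA_1(\eta)_{\leq0}$. Then $j^*B\in\CN(U)$ and $i^*j_*j^*B\in\CN(Z)$ for all sufficiently small $U$.
\end{lemma}

Let us grant the lemma for the moment. By Lemma~\ref{field}, the truncation triangle of $\eta^*M$ spreads out to a triangle
\[
A\ra j^*M\ra B\rap
\]
on some $U$, where $A$ (resp.\ $B$) is an iterated extension of objects $\Sigma^\infty\BM[n]$ with $\BM\in\CM_1(U)$ and $n\geq1$ (resp.\ $n\leq0$). Apply Lemma~\ref{degeneration} to $j_!B$. After shrinking $U$, both $B$ and $i^*j_*B$ are non-positive.

Put $N=\tau_{\leq0}M$. Since $j^*$ is t-exact, $j^*N\simeq B$, and we have a triangle
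\[
i^!N\ra i^*N\ra i^*j_*B\rap .
\]
Its outer terms are non-positive, hence so is $i^*N$. As $i^*$ is right t-exact, $i^*N\simeq\tau_{\leq0}i^*M$. By induction, this object is compact with non-positive stalks. The same is true of $j^*N\simeq B$, by Lemma~\ref{field}. It is therefore true of $N$, by localisation.

\step{Proof of Lemma \ref{degeneration} via the Stein factorisation:}

Put $\psi=i^*j_*j^*$. Call $B\in\DA_c(S)$ \emph{good} if $j^*B$ and $\psi B$ are non-positive for all sufficiently small $U$. By \ref{cont}, this depends only on $\eta^*B$, so we can speak of good objects of $\DA_c(\eta)$. They are stable under extensions, direct factors and $[-1]$. By Lemma~\ref{field} and the weight filtration, it suffices to show that $\Sigma^\infty\BM$ is good when $\BM\in\CM_1(\eta)$ is pure.

By \cite[Theorem 10.1]{Milne}, there are a finite extension $k_1$ of $k(\eta)$ and a smooth projective geometrically connected curve $C/k_1$ with a rational point, such that $\BM_{k_1}$ is a direct factor of a sum of copies of $\BZ$, $\BG_m[-1]$ and $\Jac(C)[-1]$. Embed $C$ in some $\BP^m_\eta$. Let $X$ be a regular integral alteration of its closure in $\BP^m_S$, and let
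\[
X\stackrel{f}{\longrightarrow}S'\stackrel{\pi}{\longrightarrow}S
\]
be the Stein factorisation. Then $\pi$ is finite, and $f$ is proper with geometrically connected fibres \cite[\S4.3]{EGA}. The scheme $S'$ is integral, and its function field $K=\CO(X_\eta)$ contains $k_1$.

The opens $\pi^{-1}(U)$ form a basis of neighbourhoods of the generic point of $S'$. Moreover, $\pi_*$ commutes with $j^*$ and $\psi$ by proper base change, and it preserves non-positivity. So $\pi_*$ preserves good objects. Since $\Sigma^\infty\BM$ is a direct factor of the pushforward of $\Sigma^\infty\BM_K$, we may replace $S$ by $S'$ and $C$ by $C\otimes_{k_1}K$. We now have $f:X\ra S$ and a finite surjection $X_\eta\ra C$ over $\eta$. Put
\[
F=\Cone(\BG\ra f_*\BG).
\]

We claim that $J:=\Sigma^\infty\Jac(C)[-1]$ is a direct factor of $\eta^*F$. This can be checked over the perfect closure of $K$. There the regular curve $X_\eta$ becomes universally homeomorphic to a smooth projective curve, namely the normalisation of its reduction. This curve maps onto $C$, so its motive contains that of $C$ as a direct factor. By \eqref{curve}, $J$ is a direct factor of $\eta^*f_*\BG$. Now $\Hom(\BG,J)=0$, since $\BG[-1]$ and $J$ lie in the heart. So the projection onto $J$ factors through $\eta^*F$, which proves the claim.

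It remains to show that $\BQ$, $\BQ(1)$ and $F$ are good. By Lemma~\ref{units} below and proper base change, their restrictions to $U$ and to $Z$ are non-positive. We must treat their images under $\psi$.

A closed point of $X_\eta$ and the trace give a retraction of $\BQ\ra f_*\BQ$ over $\eta$. We take $U$ so small that the retraction extends to $U$. Let $\iota:W\ra X$ and $f_Z:W\ra Z$ be the base changes of $i$ and $f$. For $w\in\{0,1\}$, localisation and base change give a triangle
\begin{equation}\label{triangle}
i^*f_*\BQ(w)\ra\psi f_*\BQ(w)\ra f_{Z*}\iota^!\BQ(w)[1]\rap .
\end{equation}
Stratify $W$ by regular connected subschemes $u:W_\beta\ra W$, and let $c_\beta\geq1$ be their codimensions in the regular scheme $X$. By localisation and absolute purity, $\iota^!\BQ(w)[2]$ is an iterated extension of the objects $u_*\BQ(w-c_\beta)[2-2c_\beta]$. Each of these either has a negative twist or equals $u_*\BQ$. So Lemma~\ref{units}\ref{a} gives
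\begin{equation}\label{purity}
f_{Z*}\iota^!\BQ(w)[2]\in\CN(Z).
\end{equation}
Also $i^*f_*\BQ(w)\simeq f_{Z*}\BQ(w)$ is non-positive. By \eqref{triangle}, so is $\psi f_*\BQ(w)$, and hence so is its direct factor $\psi\BQ(w)$. Thus $\BQ$ and $\BQ(1)$ are good.

Finally, consider the diagonal $\delta$ of the commutative square
\[
\xymatrix{
i^*\BG\ar[r]\ar[d]\ar[dr]^{\delta} & i^*f_*\BG\ar[d]\\
\psi\BG\ar[r] & \psi f_*\BG .
}
\]
The cone of the top arrow is $i^*F$, which is non-positive. The cone of the right arrow is $f_{Z*}\iota^!\BQ(1)[2]$, which is non-positive by \eqref{purity}. By the octahedral axiom, $\Cone(\delta)$ is non-positive. On the other hand, the retraction identifies the bottom arrow with the inclusion $\psi\BG\ra\psi\BG\oplus\psi F$. So $\psi F$ is a direct factor of $\Cone(\delta)$, and $F$ is good. This proves Lemma~\ref{degeneration}, and with it the theorem.
\end{proof}

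We still have to prove the lemma invoked above. Its proof uses only \ref{desc}, \ref{low} and proper base change.

\begin{lemma}\label{units}
Let $S$ be a scheme with regular alterations.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{a} The objects $\BQ$, $\BQ(1)$, and $\BQ(w)[m]$ for $w<0$ and $m\in\BZ$, are non-positive.
\item\label{b} If $f:X\ra S$ is proper with geometrically connected fibres, then $F=\Cone(\BG\ra f_*\BG)$ is non-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a criterion. Suppose that $B\in\DA(S)$ satisfies $H^n(-,B)=0$ on $\Sm/S$ for $n<0$, and that $H^0(-,B)$ is either zero or the constant sheaf $\BQ$. We claim that $B$ is non-positive. The hypothesis is stable under \'etale base change, so it suffices to show that $\Hom(\Sigma^\infty\BM[n],B)=0$ for $\BM=[L\ra G]$ over $S$ and $n>0$. Let $\Omega^\infty$ be the right adjoint of $\Sigma^\infty$. The complex $\Omega^\infty B$ has homology sheaves only in degrees $\leq0$, and the one in degree $0$ is $\mathcal H=H^0(-,B)$. The complex $\BM[n]$ sits in degrees $n$ and $n-1$. So the group in question vanishes for $n\geq2$, and embeds in $\Hom(G,\mathcal H)$ for $n=1$. This last group is zero because $G$ has connected fibres.

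Every separated $S$-scheme $Y$ of finite type has a proper hypercover $Y_\bullet$ by regular schemes \cite[\S6.2]{Deligne}. By \ref{desc}, the vanishing statements of \ref{low} therefore hold for $Y$, and $H^0(Y,\BG)$ embeds in $\CO(Y_0)^\times\otimes\BQ$. Likewise $H^0(Y,\BQ)=\BQ^{\pi_0(Y)}$, since locally constant functions descend along proper surjections. The criterion now gives \ref{a}.

For \ref{b}, we show that $H^n(Y,F)=0$ for $n\leq0$ and all such $Y$. The formation of $F$ commutes with base change. Applying \ref{desc} to the \v{C}ech nerve of $X_Y\ra Y$, and renaming the base, we reduce to the case where $Y=S$ and $f$ has a section $\sigma$. Then
\[
H^n(S,F)\simeq\ker\bigl(\sigma^*:H^n(X,\BG)\ra H^n(S,\BG)\bigr),
\]
which is zero for $n<0$.

Let $u\in H^0(X,\BG)$ with $\sigma^*u=0$. Let $p:X_0\ra X$ be the first term of a proper hypercover by regular schemes. After multiplying $u$ by a positive integer, we may assume that $p^*u$ is the class of a unit $v$ on $X_0$. For a geometric point $s\in S(\Omega)$, consider the function
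\[
X_s(\Omega)\ra\Omega^\times\otimes\BQ,\qquad x\mapsto x^*u .
\]
The unit $v$ is constant on the $\Omega$-points of each connected component of the proper $\Omega$-scheme $(X_0)_s$. So our function is constant on the image of each component. These images are finitely many closed subsets covering the connected scheme $X_s$. The function is therefore constant, and it vanishes at $\sigma(s)$.

It follows that $v$ is a root of unity at every geometric point of $X_0$, in particular at the generic ones. As $X_0$ is reduced, $v$ is torsion. Hence $p^*u=0$, and so $u=0$.
\end{proof}

\end{document}
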